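\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ra}{\Rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\SN}{\mathit{SN}}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}[1]{\llbracket #1\rrbracket}
\newcommand{\kp}[2]{\langle #1\,;\,#2\rangle}
\newcommand{\fs}[1]{\mathsf{#1}}
\newcommand{\Lo}{\mathit{Lo}}
\newcommand{\Hi}{\mathit{Hi}}

\title{On the limits of reducibility candidates\\ as a criterion for strong normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that reducibility candidates are not complete for strong normalization in deduction modulo, even for finite, confluent and terminating rewrite systems. In minimal deduction modulo \emph{\`a la Curry}, this holds for every notion of candidate closed under head expansion. It also holds for the pre-models of Dowek and Werner. In the first setting, the existence of a model is $\Sigma^1_1$-complete, even among strongly normalizing theories. On the other hand, Girard's original candidates are complete for the quantifier-free theories that identify propositions having the same infinite unfolding.
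\end{abstract}

\section*{Introduction}

Since the work of Tait \cite{Tait} and Girard \cite{GLT}, the standard way to prove strong normalization has been to interpret each proposition by a set of strongly normalizing proof-terms, a \emph{reducibility candidate}. Dowek and Werner \cite{DW} turned this method into a criterion for deduction modulo, where a theory is a congruence on propositions. A theory is strongly normalizing as soon as it has a \emph{pre-model}, that is, an interpretation by candidates that respects the congruence. Dowek \cite{TVA} then introduced \emph{super-consistency}, an algebraic condition that entails the existence of a pre-model. He lists as an open problem whether it is necessary for strong normalization \cite{DMT}.

\medskip\noindent
A converse to the reducibility method is known for finite systems of recursive type equations. By a theorem of Mendler \cite{Mendler}, such a system either satisfies a positivity condition, and can then be solved in candidates, or types a term that is not strongly normalizing. Dezani-Ciancaglini, Dundua, Giannini and Honsell \cite{DDGH} recently extended the sufficient condition to intersection types and head normalization.

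For arbitrary theories, the closest work is that of Cousineau \cite{Cou}. He replaces Girard's property (CR$_3$) by a property (CR$_3'$), which defines an algebra $\mathcal C'$. His main theorem states that a theory in minimal deduction modulo \`a la Curry is strongly normalizing if and only if it has a $\mathcal C'$-valued model. This statement cannot stand as it is, because $\mathcal C'$ is empty (Proposition~\ref{empty}). The question is then whether it holds for Girard's own candidates, or for some other variant.

\medskip\noindent
We answer this question. Call a set of proof-terms \emph{admissible} if it is non-empty, contains only strongly normalizing terms, and is closed under head expansion. Girard's candidates and Tait's saturated sets are admissible. So is every variant of $\mathcal C'$ that retains (CR$_3$) for non-normal terms. We prove the following, where the first three items concern minimal deduction modulo \`a la Curry.
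\begin{enumerate}
\item Some strongly normalizing theories have no model in admissible sets. One is given by the single rule $P(x)\lra P(\fs s x)\Ra P(\fs s x)$ (Theorem~\ref{one}). Another is given by seven confluent and terminating rules that rewrite atoms (Theorem~\ref{seven}).
\item For finite rewrite systems, the existence of a model is $\Sigma^1_1$-complete, even among strongly normalizing theories (Theorem~\ref{sigma}). Strong normalization itself is only $\Pi^0_2$.
\item For quantifier-free theories whose congruence is equality of infinite unfoldings, strong normalization \emph{is} equivalent to the existence of a model, with Girard's unmodified candidates (Theorem~\ref{complete}). The two theories of item~1 show that neither hypothesis can be dropped.
\item With all the connectives and proof-terms \`a la Church, a confluent and terminating system of four rules is strongly normalizing and has no pre-model (Theorem~\ref{four}). In particular, it is not super-consistent.
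\end{enumerate}

\noindent
Several ingredients are borrowed. Testing terms against stacks comes from Krivine's realizability \cite{Krivine}, and Lemma~\ref{transfer} adapts the B\"ohm-out technique \cite[Chapter~10]{Bar}. The pair of equations that we call a switch was used to describe normalizing and persistently normalizing terms \cite{CDZ,TD}. The treatment of odd cycles is Mendler's. Enlarging the set of terms in a normalization proof goes back to Tait's work on bar recursion \cite{TaitBar}. The terminating systems are modeled on Yablo's paradox \cite{Yablo}.

\medskip\noindent
Section~\ref{s1} fixes the definitions. Section~\ref{s2} explains how to prove strong normalization when no model is available. Section~\ref{s3} analyzes the solutions of systems of equations between sets of terms, and Section~\ref{s4} applies this analysis to quantifier-free theories. Section~\ref{s5}, which depends only on the first two, deals with terminating systems.

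\section{Deduction modulo and reducibility candidates}\label{s1}

\subsection{Minimal deduction modulo \`a la Curry}

Signatures are countable and mono-sorted. Propositions are built from atoms with $\forall$ and $\Ra$, which associates to the right. A \emph{theory} is a congruence $\equiv$ on propositions that is stable under substitution. A rewrite system stands for the theory it generates.

Proof-terms are pure $\lambda$-terms, with variables $\alpha,\beta,\dots$ and $\beta$-reduction $\to$. They are typed by the rules of the simply typed $\lambda$-calculus together with
\[
\frac{\Gamma\vdash t:A}{\Gamma\vdash t:B}\ A\equiv B\qquad
\frac{\Gamma\vdash t:A}{\Gamma\vdash t:\forall x.A}\ x\notin FV(\Gamma)\qquad
\frac{\Gamma\vdash t:\forall x.A}{\Gamma\vdash t:A[c/x]}.
\]
A theory is \emph{strongly normalizing} if every typable term belongs to the set $\SN$ of strongly normalizing terms.

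A \emph{stack} is a possibly empty list $\pi=u_1\dots u_k$ of terms, and $t\pi$ denotes $tu_1\dots u_k$. We write
\[\kp tu=(\lambda\gamma.t)\,u\qquad(\gamma\text{ fresh}).\]
This term reduces to $t$, but it is strongly normalizing only if $u$ is. Bound variables are always chosen fresh. For $t\in\SN$, let $\|t\|$ be the pair formed by the maximal length of a reduction from $t$ and the size of $t$. Such pairs are ordered lexicographically.

We use the following standard facts without mention (see \cite{SU}).
\begin{itemize}
\item $\SN$ is closed under subterms, $\beta\eta$-reduction and substitution of variables for variables.
\item A term that has a substitution instance in $\SN$ is in $\SN$.
\item If $u$ and $t[u/\alpha]\pi$ are in $\SN$, then so is $(\lambda\alpha.t)u\pi$.
\end{itemize}

\subsection{Candidates and models}

\begin{definition}[Candidates and admissible sets]
A term is \emph{neutral} if it is not an abstraction. A \emph{candidate} is a set $X$ of terms such that
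\begin{itemize}
\item[] (CR$_1$) $X\subseteq\SN$;
\item[] (CR$_2$) $X$ is closed under reduction;
\item[] (CR$_3$) $X$ contains every neutral term whose one-step reducts are all in $X$.
\end{itemize}
A set $X$ is \emph{admissible} if $\emptyset\ne X\subseteq\SN$ and
\begin{itemize}
\item[] (HE) if $u\in\SN$ and $t[u/\alpha]\pi\in X$, then $(\lambda\alpha.t)u\pi\in X$.
\end{itemize}
We put $X\Ra Y=\{t\mid tu\in Y\text{ for all }u\in X\}$.
\end{definition}

Candidates are closed under $\Ra$ and non-empty intersections. They form a complete lattice with top $\SN$, and each contains all the terms $\alpha\pi$ that are in $\SN$.

\begin{lemma}\label{adm}
A non-empty set $X$ that satisfies \emph{(CR$_1$)}, \emph{(CR$_2$)} and the restriction of \emph{(CR$_3$)} to non-normal terms is admissible.
\end{lemma}

\begin{proof}
Under the hypotheses of (HE), the terms $t$, $u$ and those of $\pi$ are in $\SN$. We argue by induction on the sum of their maximal reduction lengths. The term $(\lambda\alpha.t)u\pi$ is neutral and not normal. Its reducts are $t[u/\alpha]\pi$ and terms $(\lambda\alpha.t')u'\pi'$, to which the induction hypothesis applies by (CR$_2$).
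\end{proof}

\begin{definition}[Models]
A \emph{structure} consists of a non-empty domain $M$, a function $M^n\to M$ for each $n$-ary function symbol, and a function from $M^n$ to sets of proof-terms for each $n$-ary predicate symbol. For an environment $\phi$ with values in $M$, the interpretation of atoms is extended by
\[
\dd{A\Ra B}_\phi=\dd A_\phi\Ra\dd B_\phi,\qquad
\dd{\forall x.A}_\phi=\bigcap_{e\in M}\dd A_{\phi+\langle x,e\rangle}.
\]
The structure is a \emph{model} if congruent propositions have the same interpretation in every environment. It is an \emph{admissible model} if all the sets $\dd A_\phi$ are admissible, and a \emph{candidate model} if they are all candidates.
\end{definition}

We often omit $\phi$ and write elements of $M$ inside propositions. In \cite{Cou} the domain is the set of first-order terms. Our negative results hold for every domain, and the candidate models of Section~\ref{s4} can be taken with that one.

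The usual \emph{adequacy lemma} holds in admissible models: if $\Gamma\vdash t:A$ and $\sigma\alpha\in\dd B_\phi$ for each $\alpha:B$ in $\Gamma$, then $t\sigma\in\dd A_\phi$. The proof is an induction on the derivation, with (HE) for abstractions. A theory with an admissible model is therefore strongly normalizing.

\subsection{On the algebra $\mathcal C'$}

The elements of the algebra $\mathcal C'$ of \cite{Cou} are the non-empty sets satisfying (CR$_1$), (CR$_2$) and (CR$_3'$). The last property is stated with capturing substitutions, and includes the following case. Let $\mu$ be neutral and not normal, and let $C[\;]$ be a context, which may capture variables. If $C[\mu']\in X$ for all one-step reducts $\mu'$ of $\mu$, then $C[\mu]\in X$.

\begin{proposition}\label{empty}
The algebra $\mathcal C'$ has no element.
\end{proposition}

\begin{proof}
Let $X\in\mathcal C'$. It contains a normal term $t$. Put $\delta=\lambda\alpha.\alpha\alpha$. The only reduct of $(\lambda\beta.t)\delta$ is $t$, so this term is in $X$. The only reduct of $\kp t{\beta\beta}$ is also $t$, so the context $(\lambda\beta.[\;])\delta$ gives $(\lambda\beta.\kp t{\beta\beta})\delta\in X$. This term reduces to $\kp t{\delta\delta}\notin\SN$.
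\end{proof}

If capture is forbidden, the resulting sets are admissible by Lemma~\ref{adm}. Our counterexamples thus apply to that correction as well.

\subsection{Pre-models}\label{pre}

In Sections~\ref{s2} and~\ref{full} we also consider \emph{full} deduction modulo, with all the intuitionistic connectives and proof-terms \`a la Church \cite{DW} (see also \cite[Section~2.2]{DM}). There is one constructor for each rule of natural deduction. In particular, $\lambda x.t$ and $t\,c$ introduce and eliminate $\forall$, while $\fs{inl}\,t$, $\fs{inr}\,t$ and $\fs{case}(t,\alpha.u,\beta.u')$ introduce and eliminate $\vee$. A redex is an elimination whose main premise is a matching introduction. Candidates are defined as before, a term being neutral when it is not an introduction.

In a \emph{pre-model}, atoms are interpreted by candidates, $\dd\top=\dd\bot=\SN$, and congruent propositions have the same interpretation. For any other proposition $A$, the set $\dd A_\phi$ consists of the $t\in\SN$ that satisfy the relevant clause below.
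\begin{itemize}
\item $A=B\Ra C$: if $t\to^*\lambda\alpha.u$, then $u[u'/\alpha]\in\dd C_\phi$ for all $u'\in\dd B_\phi$.
\item $A=\forall x.B$: if $t\to^*\lambda x.u$, then $u[c/x]\in\dd B_{\phi+\langle x,e\rangle}$ for all first-order terms $c$ and all $e\in M$.
\item $A=B\vee C$: if $t\to^*\fs{inl}\,u$, then $u\in\dd B_\phi$, and if $t\to^*\fs{inr}\,u$, then $u\in\dd C_\phi$.
\item $A=B\wedge C$: if $t\to^*(u,u')$, then $u\in\dd B_\phi$ and $u'\in\dd C_\phi$.
\item $A=\exists x.B$: if $t\to^*(c,u)$, then $u\in\dd B_{\phi+\langle x,e\rangle}$ for some $e\in M$.
\end{itemize}
On candidates, in either style, the first clause defines the set $\dd B_\phi\Ra\dd C_\phi$. The adequacy lemma holds for pre-models \cite{DW}.

\section{Normalization without a model}\label{s2}

Our counterexamples have no model, so their strong normalization needs another argument. We interpret them by sets of non-standard terms. This section applies to both styles of proof-terms. In Curry style, the introductions are the abstractions and the eliminations are the applications.

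Fix a non-principal ultrafilter on $\N$. Take the ultrapower of the set of proof-terms and of the set of first-order terms, together with the constructors, substitution, the relation $\to^*$ and the predicate $\SN$. We keep the same notations, except that the ultrapower of $\SN$ is written ${}^*\SN$. An ordinary term is in ${}^*\SN$ if and only if it is in $\SN$.

\begin{definition}[External models]
A subset $X$ of the ultrapower is an \emph{external candidate} if, for all $t$,
\[
t\in X\iff t\in{}^*\SN\text{ and every introduction $i$ such that $t\to^*i$ is in $X$}.
\]
An \emph{external structure} has an arbitrary non-empty domain and interprets atoms by external candidates. Other propositions are interpreted by the clauses of Section~\ref{pre}, read in the ultrapower, except that $\forall$ is an intersection in Curry style. It is an \emph{external model} if it respects the congruence.
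\end{definition}

All these clauses produce external candidates. External candidates contain the variables and are closed under $\to^*$. Ordinary candidates satisfy the displayed equivalence with $\SN$ in place of ${}^*\SN$, by induction on reductions. By \L o\'s's theorem, an ultraproduct of candidates is thus an external candidate, and ultraproducts commute with $\Ra$.

\begin{lemma}[External soundness]\label{ext}
A theory with an external model is strongly normalizing.
\end{lemma}

\begin{proof}
Induction on reductions is not available for external sets, so we replace it by two first-order facts. Let $E[t]$ be an elimination with main premise $t$. A \emph{contractum} of $E[t]$ is the result of contracting a redex $E[i]$ at the root, where $t\to^*i$. In any reduction from $E[t]$, the first root step yields a reduct of a contractum. Hence:
\begin{itemize}
\item $E[t]$ is strongly normalizing if its immediate subterms and its contracta are;
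\item every introduction to which $E[t]$ reduces is a reduct of a contractum.
\end{itemize}
By \L o\'s's theorem, both facts hold in the ultrapower. So an external candidate contains $E[t]$ as soon as it contains all the contracta and the immediate subterms are in ${}^*\SN$.

We now prove adequacy by induction on an ordinary derivation, for substitutions with values in the ultrapower. In each case the immediate subterms are in ${}^*\SN$ by the induction hypothesis, bound variables being instantiated by variables. For an introduction, the required clause holds for the term itself by the induction hypothesis, and for its reducts by closure under $\to^*$. For an elimination, the contracta lie in the required set by the clause for the main premise and the induction hypothesis for the other premises. The axiom rule, conversion and the Curry-style quantifier rules are immediate.

The identity substitution then shows that every typable term is in ${}^*\SN$, hence in $\SN$.
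\end{proof}

\begin{lemma}[Descending chains]\label{desc}
Consider a structure that interprets atoms by candidates, for a signature with two distinct unary function symbols $\fs s$ and $\fs p$. Let $\fs n$ be a new unary function symbol. The theory generated by the pairs of propositions that have the same interpretation in all environments, together with the equation
\[\fs n(x)=\fs p(\fs n(\fs s x)),\]
is strongly normalizing.
\end{lemma}

\begin{proof}
Let $D$ be the domain, ${}^*D$ its ultrapower, and $d_0\in D$. We define an external structure on $\N\times{}^*D$. The old symbols act on second components as in the ultrapower. Predicates ignore first components. On first components, $\fs s$ is the successor and the other function symbols return $0$. By \L o\'s's theorem, an old proposition is interpreted by the ultraproduct of its interpretations, so the old equations remain valid.

Let $\fs n(k,d)=(0,e_k)$, where $e_k$ is the class of the sequence $(\fs p^{\max(N-k,0)}(d_0))_{N\in\N}$. Then $e_k=\fs p(e_{k+1})$, since the two sequences agree for $N>k$. So the new equation is valid too, and Lemma~\ref{ext} applies.
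\end{proof}

\section{Toward incompleteness}\label{s3}

We return to Curry style. The aim of this section is to show that, when every set of a family is an arrow between sets of the family, their members are bounded by the comparisons that hold between the sets.

\subsection{Systems of equations}

\begin{definition}[Systems, solutions and limits]
A \emph{system} is a set $V$ of \emph{nodes} with two maps $\ell,r:V\to V$. It stands for the equations
\[X_v=X_{\ell v}\Ra X_{rv}\qquad(v\in V).\]
We write $v_i=\ell r^{i-1}v$ for the $i$-th premise of $v$.

A \emph{solution} is a family of admissible sets satisfying all the equations. An \emph{approximation} is a sequence $(Y^N)_{N\in\N}$ of families of candidates such that each equation holds in $Y^N$ for all large $N$. Its \emph{limit} is the family of the sets $\{t\mid t\in Y^N_v\text{ for all large }N\}$.
\end{definition}

A limit need not be a solution. In the rest of this section, $X$ is either a solution or a limit. In both cases each $X_v$ is a non-empty subset of $\SN$.

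\begin{definition}[Comparison of nodes]
Let $S_v$ be the set of stacks $u_1\dots u_k$, with $k\ge0$, such that $u_i\in X_{v_i}$ for all $i$. Let
\[O_v=\{t\mid t\pi\in\SN\text{ for all }\pi\in S_v\}.\]
We write $v\preceq w$ if $X_v\subseteq O_w$.
\end{definition}

\begin{lemma}[Tests]\label{tests}
Let $f\in X_v$.
\begin{enumerate}
\item If $u\in X_{\ell v}$, then $fu\in X_{rv}$. Hence $X_v\subseteq O_v$.
\item If $u\in X_{rv}$, then $\lambda\beta.u\in X_v$.
\item If $\pi\in S_{v_i}$, then $X_v$ contains
$f^{i,\pi}=\lambda\beta_1\dots\beta_i.\kp{f\beta_1\dots\beta_i}{\beta_i\pi}$.
\item If $\ell v=rv$, then $\lambda\beta.\beta\in X_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a solution, these follow from the equations and (HE). In item~3, the discarded argument is in $\SN$ by item~1. Each instance uses finitely many equations and memberships. For a limit, it therefore holds in $Y^N$ for all large $N$.
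\end{proof}

\begin{lemma}[Decomposition]\label{dec}
If $v\preceq w$, then $rv\preceq rw$ and $\ell w\preceq\ell v$.
\end{lemma}

\begin{proof}
Let $u\in X_{rv}$ and $\pi\in S_{rw}$, and pick $u'\in X_{\ell w}$. Then $(\lambda\beta.u)u'\pi\in\SN$, so $u\pi\in\SN$.

Let now $u\in X_{\ell w}$ and $\pi\in S_{\ell v}$, and pick $f\in X_v$. Then $f^{1,\pi}u\in\SN$, and this term reduces to $\kp{fu}{u\pi}$. So $u\pi\in\SN$.
\end{proof}

Some comparisons produce a self-application, and so cannot hold.

\begin{lemma}[Loops]\label{loop}
Let $X$ be a solution, $k\ge1$ and $w=v_k$. We cannot have both $w\preceq v$ and $w_k\preceq w$.
\end{lemma}

\begin{proof}
Suppose that both hold. Pick $\pi\in S_v$ and $\pi'\in S_w$ of length $k-1$, and $c\in X_{r^kw}$. For $u\in X_{w_k}$, the stack $\pi'u$ is in $S_w$, so $u\pi'u\in\SN$. Hence
\[\omega=\lambda\beta_1\dots\beta_k.\kp c{\beta_k\pi'\beta_k}\in X_w.\]
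In the same way, $w\preceq v$ gives $\omega\pi\omega\in\SN$. But $\omega\pi\omega$ and $\omega\pi'\omega$ both reduce in $k$ steps to $\kp c{\omega\pi'\omega}$.
\end{proof}

\subsection{The transfer lemma}

We say that an approximation $(Y^N)$ \emph{respects} $X$ if $v\preceq w$ implies $Y^N_v\subseteq Y^N_w$ for all large $N$, where $\preceq$ is the relation defined from $X$.

\begin{lemma}[Transfer]\label{transfer}
If an approximation $(Y^N)$ with limit $L$ respects $X$, then $O_v\subseteq L_v$ for all $v$.
\end{lemma}

\begin{proof}
Add a symbol $*$, with $O_*=Y^N_*=\SN$. Let $\Gamma$ be a finite map from proof-variables to $V$. An \emph{$X$-substitution} sends each $\alpha$ in the domain of $\Gamma$ into $X_{\Gamma\alpha}$ and fixes the other variables. We define $Y^N$-substitutions likewise. We prove, for all $\Gamma$, $t$ and $w\in V\cup\{*\}$:
\begin{quote}
if $t\sigma\in O_w$ for all $X$-substitutions $\sigma$, then, for all large $N$, we have $t\tau\in Y^N_w$ for all $Y^N$-substitutions $\tau$.
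\end{quote}
The lemma is the case where $\Gamma$ is empty. The hypothesis gives $t\in\SN$, and we argue by induction on $\|t\|$.
\begin{itemize}
\item $t=\lambda\alpha.u$, with $\alpha$ outside the domain of $\Gamma$. If $w=*$, apply the induction hypothesis to $\Gamma$, $u$ and $*$. If $w\in V$, then $t\sigma\,u'\pi\in\SN$ for all $u'\in X_{\ell w}$ and $\pi\in S_{rw}$. So the induction hypothesis applies to $(\Gamma,\alpha\mapsto\ell w)$, $u$ and $rw$. We conclude by (HE) and the equation of $w$.

\item $t=(\lambda\alpha.u)u'\pi$. Apply the induction hypothesis to $u[u'/\alpha]\pi$ at $w$ and to $u'$ at $*$, and conclude by (HE).

\item $t=\alpha t_1\dots t_k$, with $\alpha$ outside the domain of $\Gamma$. By the induction hypothesis at $*$, each $t_i\tau$ is in $\SN$. So $t\tau$ is in every candidate.

\item $t=\alpha t_1\dots t_k$, with $\Gamma\alpha=v$. We first show that $t_i\sigma\in O_{v_i}$ for every $X$-substitution $\sigma$. Let $\pi\in S_{v_i}$ and $f=\sigma\alpha$. Let $\sigma'$ agree with $\sigma$, except that $\sigma'\alpha=f^{i,\pi}$. This is an $X$-substitution, so $t\sigma'\in\SN$. A reduct of $t\sigma'$ contains $(t_i\sigma')\pi$, which is thus in $\SN$. Since $f^{i,\pi}$ $\beta\eta$-reduces to $f$, we get $(t_i\sigma)\pi\in\SN$.

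For large $N$, the induction hypothesis now gives $t_i\tau\in Y^N_{v_i}$ for all $i$, whence $t\tau\in Y^N_{r^kv}$. This is enough if $w=*$. Otherwise it remains to see that $r^kv\preceq w$. Given $u\in X_{r^kv}$, choose $\sigma$ with $\sigma\alpha=\lambda\beta_1\dots\beta_k.u$. Then $t\sigma\in O_w$ reduces to $u$, so $u\in O_w$.\qedhere
\end{itemize}
\end{proof}

This lemma restricts the possible solutions. It also serves to build them.

\begin{lemma}[Existence]\label{exist}
If an approximation respects its own limit $X$, then $X$ is a solution made of candidates.
\end{lemma}

\begin{proof}
Lemmas~\ref{tests} and~\ref{transfer} give $X_v=O_v$. By the definition of $S_v$, and since $X_{\ell v}$ is not empty, $O_v=X_{\ell v}\Ra O_{rv}$. So the equations hold. The set $O_v$ clearly satisfies (CR$_1$) and (CR$_2$). For (CR$_3$), let $t$ be neutral with all its one-step reducts in $O_v$, and let $\pi\in S_v$. An infinite reduction from $t\pi$ cannot stay inside $\pi$. So it reaches a term $t'\pi'$ with $t\to t'$ and $\pi\to^*\pi'$, and this is a reduct of $t'\pi\in\SN$.
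\end{proof}

\section{Quantifier-free theories}\label{s4}

A theory is \emph{quantifier-free} if it is generated by pairs of quantifier-free propositions. Proofs in such a theory may still use quantifiers.

\subsection{A counterexample with one rule}

\begin{theorem}[Incompleteness]\label{one}
The theory $\T_0$ given by the rule
\[P(x)\lra P(\fs sx)\Ra P(\fs sx)\]
is strongly normalizing and has no admissible model.
\end{theorem}

\begin{proof}
Consider the system with $V=\N$ and $\ell n=rn=n+1$. Define an approximation by $Y^N_n=\SN$ for $n\ge N$, and $Y^N_n=Y^N_{n+1}\Ra Y^N_{n+1}$ for $n<N$. Interpreting $P(n)$ by the ultraproduct of $(Y^N_n)_N$ gives an external model with domain $\N$. So $\T_0$ is strongly normalizing.

An admissible model gives a solution $X_n=\dd{P(\fs s^ne)}$, where $e$ is any element of the domain. Suppose that $i\preceq j$ with $d=|i-j|>0$. By Lemma~\ref{dec}, $n+d\preceq n$ for all large $n$, which contradicts Lemma~\ref{loop} with $k=d$. So $\preceq$ is equality, and the approximation respects $X$.

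Since $Y^{N+1}_{n+1}=Y^N_n$, all the components of the limit are one and the same set $L\subseteq\SN$. It is closed under application by Lemma~\ref{tests}, and it contains every $X_n$ by Lemma~\ref{transfer}. Hence $i\preceq j$ for all $i$ and $j$, a contradiction.
\end{proof}

\subsection{Switches and chains}

The obstruction above is the invariance of the system under a shift. We now add marks that may break this invariance, and that each solution is free to choose.

Order pairs of candidates by inclusion on the first component and reverse inclusion on the second. The map $(X,Y)\mapsto(Y\Ra X,\;X\Ra Y)$ is monotone. Let $(\Lo,\Hi)$ be its least fixed point. Since $(\Hi,\Lo)$ is also a fixed point, $\Lo\subseteq\Hi$. The candidates between $\Lo$ and $\Hi$ form a complete lattice $\mathcal I$. It is closed under $\Ra$, because $\Lo=\Hi\Ra\Lo$ and $\Hi=\Lo\Ra\Hi$.

\begin{definition}[Switches]
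A \emph{switch} is a pair of nodes $x,\bar x$ with $\ell x=r\bar x=\bar x$ and $\ell\bar x=rx=x$. Given a solution or a limit $X$, a node $x$ of a switch is \emph{high} if $X_x$ contains a term $\Delta_c=\lambda\alpha.\kp c{\alpha\alpha}$, with $\alpha$ not free in $c$. Otherwise it is \emph{low}.
\end{definition}

Note that no term $\Delta_c\Delta_{c'}$ is in $\SN$.

\begin{lemma}\label{switch}
In a solution, exactly one node of each switch is high. In the solution $(\Lo,\Hi)$, it is the node interpreted by $\Hi$.
\end{lemma}

\begin{proof}
Elements of $X_x$ can be applied to elements of $X_{\bar x}$, so the two nodes are not both high. If $\bar x\preceq x$, then $uu\in\SN$ for all $u\in X_{\bar x}$. In that case $\Delta_c\in X_x$ for $c\in X_x$, and $x$ is high. This proves the second assertion.

If neither node is high, $\preceq$ is therefore equality on the system $\{x,\bar x\}$. Apply Lemma~\ref{transfer} to the constant approximations $(\Lo,\Hi)$ and $(\Hi,\Lo)$. It gives $X_x\cup X_{\bar x}\subseteq\Lo$. As $\Lo$ is closed under application, $\bar x\preceq x$, a contradiction.
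\end{proof}

\begin{definition}[Chains]
A \emph{chain} consists of distinct nodes $p_n,q_n$, for $n\in\N$, with
\[\ell p_n=m_n,\qquad rp_n=q_n,\qquad \ell q_n=rq_n=p_{n+1},\]
where each \emph{mark} $m_n$ is a node of a switch. The \emph{word} of the chain is the sequence of the heights, high or low, of its marks.
\end{definition}

\begin{lemma}[Comparison]\label{comp}
Let $X$ be a solution or a limit in which each switch has exactly one high node.
\begin{enumerate}
\item If $x$ is high and $y$ is low, then $x\not\preceq y$.
\item If $x$ is high, $y$ is low, and a chain can be reached from $v$ by $\ell$ and $r$, then $x\not\preceq v$ and $v\not\preceq y$.
\end{enumerate}
Let moreover $(p_n,q_n)$ and $(p'_n,q'_n)$ be two chains, possibly the same.
\begin{enumerate}\setcounter{enumi}{2}
\item If $p_i\preceq q'_j$ or $q_i\preceq p'_j$, then one word is eventually high and the other is eventually low.
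\item If $p_i\preceq p'_j$ or $q_i\preceq q'_j$, then for all $k\ge1$ we have $p_{i+k}\preceq p'_{j+k}\preceq p_{i+k}$, and the marks $m_{i+k}$ and $m'_{j+k}$ have the same height.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All the premises of $y$ are the high node $\bar y$. So $S_y$ contains stacks $\Delta_c$ and $\Delta_c\Delta_c$, while $X_x$ contains some $\Delta_{c'}$.

(2) Call $v$ \emph{extreme} if $x\preceq v$ for some high $x$, or $v\preceq y$ for some low $y$. By Lemma~\ref{dec}, if $v$ is extreme in one of these two ways, then $rv$ is extreme in the same way and $\ell v$ in the other. So if a chain can be reached from an extreme node, some $q_n$ is extreme. Then $p_{n+1}$ is extreme in both ways, and $q_{n+1}\preceq y$ for a low $y$. But $X_{q_{n+1}}$ contains $\lambda\beta.\beta$, and $(\lambda\beta.\beta)\Delta_c\Delta_c\notin\SN$.

(3) Decomposing $p_i\preceq q'_j$ gives $p'_{j+1}\preceq m_i$ and $q_i\preceq p'_{j+1}$. Decomposing the latter gives $m'_{j+1}\preceq p_{i+1}$ and $p_{i+1}\preceq q'_{j+1}$. By (2), $m_i$ is high and $m'_{j+1}$ is low, and we can iterate. The case $q_i\preceq p'_j$ reduces to this one, since it gives $p_{i+1}\preceq q'_j$.

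(4) Decomposing $p_i\preceq p'_j$ gives $q_i\preceq q'_j$, which gives $p_{i+1}\preceq p'_{j+1}\preceq p_{i+1}$. Hence $m_{i+1}\preceq m'_{j+1}\preceq m_{i+1}$. We apply (1) and iterate.
\end{proof}

Say that $\preceq$ is \emph{flat} if $v\preceq w$ implies that $v=w$, or $v$ is low, or $w$ is high. In that case $X$ is respected by every approximation with values in $\mathcal I$ that sends low nodes to $\Lo$ and high nodes to $\Hi$.

\begin{proposition}[Periodicity]\label{period}
\leavevmode
\begin{enumerate}
\item In a solution, the word of a chain is never eventually periodic.
\item If a sequence $(M_n)$ in $\{\Lo,\Hi\}$ is not eventually periodic, there are candidates $P_n$ such that $P_n=M_n\Ra P_{n+1}\Ra P_{n+1}$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we work in a system made of one chain and of switches whose heights are known. Define $Y^N$ by sending low nodes to $\Lo$, high nodes to $\Hi$, and $p_n,q_n$ to $\Hi$ for $n\ge N$. For $n<N$, the equations define the values by downward recursion. This approximation has its values in $\mathcal I$. Let $L$ be its limit.

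(1) Let $X$ be the solution. Its relation $\preceq$ is flat by Lemma~\ref{comp}. Indeed, case~3 cannot occur within one chain. Case~4 with $e=|i-j|>0$ gives $p_{n+e}\preceq p_n$ for all large $n$, which contradicts Lemma~\ref{loop} with $k=2e$. So $X_v\subseteq L_v$ for all $v$, by Lemma~\ref{transfer}.

Suppose that the word has period $d>0$ from $n$ on. Then $Y^{N+d}_{p_{n+d}}=Y^N_{p_n}$, so $X_{p_{n+d}}\subseteq L_{p_{n+d}}=L_{p_n}$. Every stack of $p_n$ for $X$ is a stack of $p_n$ for $L$. Lemma~\ref{tests}, applied to $L$, thus gives $p_{n+d}\preceq p_n$ in $X$. This contradicts flatness.

(2) Take a single switch, with marks chosen according to $(M_n)$, and apply Lemma~\ref{comp} to $L$. Case~3 cannot occur, and case~4 forces $i=j$ since the word is not eventually periodic. So the relation $\preceq$ of $L$ is flat, and Lemma~\ref{exist} applies.
\end{proof}

\subsection{On the complexity of having a model}

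A switch behaves as a Boolean variable, and a chain can be used as an infinite clause.

\begin{theorem}[Complexity]\label{sigma}
The set of finite rewrite systems that have a candidate model is $\Sigma^1_1$-complete, and so is the set of those that have an admissible model. Hardness holds for orthogonal, quantifier-free systems that define strongly normalizing theories.
\end{theorem}

\begin{proof}
There are countably many proof-terms, so the domain of a model can be taken countable by the L\"owenheim--Skolem theorem. Being a model of either kind is then an arithmetical property of a set of integers. So both sets are $\Sigma^1_1$.

Let $f:\N^2\to\N$ be primitive recursive, and let $\fs{neg}$ exchange $2k$ and $2k+1$ for all $k$. The system $\T_f$ consists of primitive recursive definitions of $f$ and $\fs{neg}$ over $0$ and $\fs s$, and of the rules
\[
B(x)\lra B(\fs{neg}\,x)\Ra B(x),\qquad
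P(x,y)\lra B(f(x,y))\Ra P(x,\fs sy)\Ra P(x,\fs sy).
\]
It is orthogonal. Over the domain $\N$, the last two rules describe a system with switches $B(2k),B(2k+1)$ and, for each $i$, a chain with marks $B(f(i,n))$. This system has an approximation: interpret each switch by $(\Lo,\Hi)$ and truncate the chains as above. Taking ultraproducts gives an external model, so $\T_f$ is strongly normalizing for every $f$.

A \emph{valuation} is a map $h:\N\to\{0,1\}$ with $h(0)=0$ and $h(2k)\ne h(2k+1)$ for all $k$. Consider the condition
\begin{quote}
$(*)$ there is a valuation $h$ such that none of the sequences $(h(f(i,n)))_{n\in\N}$, for $i\in\N$, is eventually periodic.
\end{quote}
An admissible model, restricted to numerals, gives a solution of the system. Its heights, complemented if necessary so that $h(0)=0$, satisfy $(*)$ by Lemma~\ref{switch} and Proposition~\ref{period}(1). Conversely, $(*)$ and Proposition~\ref{period}(2) give a candidate model with domain $\N$. It can be pulled back to the domain of first-order terms by evaluating all variables at $0$, since this evaluation is onto. So both kinds of model exist exactly when $(*)$ holds.

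Read $2k+2$ as a propositional variable, $2k+3$ as its negation and $0$ as false. A primitive recursive function $c$ then describes a sequence of clauses $\bigvee_j c(i,j)$, for $i\in\N$. Using a pairing bijection, put $f(i,n)=c(i,j)$ if $n=2^{\langle j,m\rangle}$ for some $m$, and $f(i,n)=0$ if $n$ is not a power of $2$. If $h$ falsifies clause $i$, the sequence $(h(f(i,n)))_n$ is constant. If $h$ satisfies it, the sequence takes the value $1$ on an infinite set of density $0$, so it is not eventually periodic. Thus $(*)$ says that the clauses are satisfiable.

Finally, let $T\subseteq\N^{<\omega}$ be a primitive recursive tree. Take a variable $x_a$ for each $a\in\N^{<\omega}$. Take the clause $\bigvee\{x_a\mid a\in T,\ |a|=k\}$ for each $k$, and the clause $\neg x_a\vee\neg x_b$ for all incomparable $a$ and $b$. After padding with $0$, these clauses form a primitive recursive sequence, uniformly in $T$. They are satisfiable if and only if $T$ has an infinite branch. By Kleene's normal form theorem, this property of $T$ is $\Sigma^1_1$-complete \cite[Chapter~16]{Rogers}.
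\end{proof}

By contrast, strong normalization of a finite rewrite system is $\Pi^0_2$: it says that every derivation has a bound on the length of its reductions.

\subsection{Completeness for extensional theories}

In $\T_0$, the propositions $P(x)$ and $P(\fs sx)$ unfold to the same infinite tree without being congruent. We show that, in the absence of this phenomenon, Girard's candidates are complete.

\begin{definition}[Extensional theories]
Consider a quantifier-free theory in which $A\Ra B\equiv A'\Ra B'$ implies $A\equiv A'$ and $B\equiv B'$. Let $V$ be the set of congruence classes of quantifier-free propositions. The partial maps $\ell$ and $r$ send the class of $A\Ra B$ to those of $A$ and $B$. A class that contains no implication is a \emph{leaf}. Each class unfolds, by $\ell$ and $r$, into a possibly infinite binary tree whose leaves are labeled by leaves of $V$.

The theory is \emph{extensional} if distinct classes have distinct unfoldings. A walk along $\ell$ and $r$ is \emph{odd} if it uses $\ell$ an odd number of times. An \emph{odd cycle} is an odd walk from a class to itself.
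\end{definition}

The next lemma is Mendler's argument \cite{Mendler}. We include a proof in our notation.

\begin{lemma}\label{mendler}
\leavevmode
\begin{enumerate}
\item An extensional theory with an odd cycle is not strongly normalizing.
\item In a system without odd cycle, the equations of a finite set $U$ of nodes can be solved in $\mathcal I$, for any given values in $\mathcal I$ of the nodes outside $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a proposition $C$, and write $c$ for a free proof-variable of whichever type is needed. For a walk $a$ from $v$ to $w$, we define $I_a[t]:v$ and $E_a[u]:v\Ra C$. Here $t:w$ and $u:w\Ra C$ if $a$ is even, and these two types are exchanged if $a$ is odd. For the empty walk, $I_a[t]=t$ and $E_a[u]=u$. If $a$ is one step followed by the walk $b$, put
\[
\begin{array}{lll}
I_a[t]=\lambda\beta.I_b[t], & E_a[u]=\lambda\alpha.E_b[u](\alpha c) & \text{if the step is }r,\\[2pt]
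I_a[t]=\lambda\beta.\kp c{E_b[t]\beta},\quad & E_a[u]=\lambda\alpha.\kp c{\alpha\,I_b[u]}\quad & \text{if the step is }\ell.
\end{array}
\]
By induction, $E_a[u]\,I_a[t]$ reduces to a term that contains $ut$ if $a$ is even, and $tu$ if $a$ is odd. For an odd cycle $a$, let $\delta=\lambda\alpha.E_a[\alpha]\alpha$, of type $v\Ra C$. The typable term $\delta\,I_a[\delta]$ reduces, in at least one step, to a term that contains it.

(2) Treat the strongly connected components of $U$ one at a time, each after those it depends on. In a component, all the walks from a chosen base node to a given node have the same parity. Order the values by inclusion at even nodes and by reverse inclusion at odd nodes. The equations then define a monotone map on a complete lattice, which has a fixed point.
\end{proof}

\begin{theorem}[Completeness]\label{complete}
For an extensional quantifier-free theory, the following are equivalent:
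\begin{enumerate}
\item it is strongly normalizing;
\item it has no odd cycle;
\item it has a model valued in Girard's candidates.
\end{enumerate}
\end{theorem}

\begin{proof}
By adequacy and Lemma~\ref{mendler}(1), it remains to deduce (3) from (2). A leaf can be reached from every class $v$. Otherwise $v$ and $\ell v$ would have the same unfolding, and $\ell v=v$ would be an odd cycle.

We extend $V$ to a system $V^+$. Add one switch, with nodes $\fs{lo}$ and $\fs{hi}$. Enumerate the leaves, and make the $j$-th leaf the first node $p^j_0$ of a new chain. The $n$-th mark of this chain is $\fs{hi}$ if $n$ is a power of $j+2$, and $\fs{lo}$ otherwise. None of these words is eventually periodic. Two of them have no common tail, since the ratio of successive gaps between high marks determines $j$.

The system $V^+$ is countable and has no odd cycle. Enumerate its nodes outside the switch. Lemma~\ref{mendler}(2) gives a family $Y^N$ in $\mathcal I$ that satisfies the equations of the first $N$ of them, with $Y^N_{\fs{lo}}=\Lo$ and $Y^N_{\fs{hi}}=\Hi$. Let $X$ be the limit. We show that its relation $\preceq$ is flat. A chain can be reached from every node outside the switch. So, by Lemma~\ref{comp}(1,2), it is enough to show that two nodes outside the switch are equal whenever they are comparable, in either direction.

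\emph{Two chain nodes.} They are equal by Lemma~\ref{comp}(3,4) and the choice of the words.

\emph{A chain node $c$ and a node $v\in V$.} Both $\ell$ and $r$ lead from $q_n$ to $p_{n+1}$, and infinitely many marks are $\fs{hi}$. So there are walks of both parities from $c$ to $\fs{hi}$ that stay in the chain until their last step. Follow the same steps from $v$, reaching a node $w$. For the suitable parity, Lemma~\ref{dec} gives $\fs{hi}\preceq w$, hence $w=\fs{hi}$. The walk from $v$ must then visit a leaf $p^j_0$ before its last step. At that moment, the walk from $c$ is at a chain node comparable with $p^j_0$, hence at $p^j_0$. No step from a chain node leads to $p^j_0$, so that moment is the start, and $c=v$.

\emph{Two nodes of $V$.} If they are distinct, their unfoldings differ. So a common sequence of steps leads from them to two distinct nodes of $V$, one of which is a leaf. These are comparable by Lemma~\ref{dec}, which contradicts the previous case.

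By Lemma~\ref{exist}, $X$ is a solution made of candidates. Take the first-order terms as domain, and interpret each atom by the value of $X$ at its class. A quantifier-free proposition $A$ is then interpreted in the environment $\phi$ by the value of $X$ at the class of $A\phi$. So the generators of the congruence are valid, and we have a model.
\end{proof}

\section{Terminating theories}\label{s5}

The rule of $\T_0$ does not terminate, and one may hope to recover completeness when every proposition has a normal form. We show that this fails, for a different reason: because proof-terms are finite, a model validates instances of the $\omega$-rule.

Both systems of this section use one binary predicate $\in$. They describe sets $a_0,a_1,\dots$ such that $\fs sw\in a_k$ means $w\in a_{k+1}$, and $0\in a_k$ means that $a_{k+1}$ contains no natural number. The propositions $0\in a_k$ thus form Yablo's sequence, in which each sentence denies all the later ones.

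\subsection{Minimal deduction modulo}

Consider the abbreviations
\begin{align*}
F&=\forall z.\forall v.\ v\in z,\\
\mathit{Nat}(y)&=\forall z.\,\bigl(0\in z\Ra(\forall v.(v\in z\Ra\fs sv\in z))\Ra y\in z\bigr),\\
H(a)&=\forall y.\,(\mathit{Nat}(y)\Ra y\in a\Ra F),\\
R&=\forall b.\,(H(\fs p(b))\Ra F).
\end{align*}

\begin{definition}[The theory $\T_1$]
The theory $\T_1$ is given by the following rules, where $w,a,b,x$ are variables.
\[
\begin{array}{rcl@{\qquad}rcl}
w\in\fs{bot}&\lra&F & 0\in\fs p(a)&\lra&H(a)\\
w\in\fs{ref}&\lra&R & \fs sw\in\fs p(a)&\lra&w\in a\\
w\in\fs{imp}(a,b)&\lra&w\in a\Ra w\in b & w\in\fs n(x)&\lra&w\in\fs p(\fs n(\fs sx))\\
\fs sw\in\fs{rep}(a)&\lra&w\in a\Ra w\in\fs{rep}(a)
\end{array}
\]
\end{definition}

\begin{lemma}\label{t1sn}
These rules are confluent and terminating, and $\T_1$ is strongly normalizing.
\end{lemma}

\begin{proof}
Each atom has at most one reduct, and distinct occurrences of atoms are rewritten independently. This gives confluence, and reduces termination to that of atoms. The propositions $F$, $\mathit{Nat}(y)$ and $R$ are normal.

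An atom $w\in\fs n(c)$ rewrites to $w\in\fs p(\fs n(\fs sc))$, which is normal unless $w$ is $0$ or some $\fs sw'$. In the first case it reaches the normal form $H(\fs p(\fs n(\fs s\fs sc)))$ in two steps. In the second it rewrites to $w'\in\fs n(\fs sc)$. So these atoms terminate, by induction on $w$. Every other atom $w\in a$ terminates by induction on $a$ and then on $w$.

Now let $D$ be the set of pairs $(k,Z)$, where $k\in\N$ and $Z$ maps $\N$ to candidates. Interpret $(k,Z)\in(k',Z')$ by $Z'(k)$. Let $0$ and $\fs s$ act as usual on first components. Components that we do not specify are arbitrary. This determines the interpretation of $F$, $\mathit{Nat}$ and $H$. Define the second component of $\fs p(a)$ by its two rules, which determines the interpretation of $R$. Then define those of $\fs{bot}$, $\fs{ref}$, $\fs{imp}(a,b)$ and $\fs{rep}(a)$ by their rules, with $\dd{0\in\fs{rep}(a)}=\SN$. This structure validates the six rules without $\fs n$, and Lemma~\ref{desc} applies.
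\end{proof}

We need a way to replace a term by one that is known to lie in a given admissible set.

\begin{lemma}[Wrapping]\label{wrap}
Suppose that $e\alpha_1\dots\alpha_m\to^*\chi t_1\dots t_k$, where the $\alpha_i$ are fresh and $\chi$ is a variable distinct from them. Let $e'=\lambda\alpha_1\dots\alpha_m.\kp o{e\alpha_1\dots\alpha_m}$, where $o$ is any term. If $g\,e'\pi\in\SN$, then $g\,e\,\pi\in\SN$.
\end{lemma}

\begin{proof}
Keep all bound variables distinct from $\chi$ and from the free variables of $o$. Call a term \emph{inert} if it is $\beta$-convertible to $\chi\pi'$ for some stack $\pi'$. An inert term is not an abstraction, by confluence. It remains inert under reduction and under substitution for variables other than $\chi$.

Write $t\lhd t'$ if $t'$ is obtained from $t$ by replacing some inert subterms $u$, possibly nested, by $\kp ou$. This replacement destroys no redex, and $\lhd$ is compatible with substitution for variables other than $\chi$ and those of $o$. So if $t\lhd t'$ and $t\to t_1$, then $t'\to t_1'$ for some $t'_1$ with $t_1\lhd t_1'$. Hence $g\,(\lambda\alpha_1\dots\alpha_m.e\alpha_1\dots\alpha_m)\,\pi$ is in $\SN$, and it $\eta$-reduces to $g\,e\,\pi$.
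\end{proof}

Put $a_k=\fs n(\fs s^k0)$. The rules give
\[
\fs sw\in a_k\equiv w\in a_{k+1},\qquad 0\in a_k\equiv H(a_{k+1}),\qquad H(a_k)\equiv H(\fs p(a_{k+1})).
\]
Define the proof-terms
\[
\zeta_0=\lambda\beta\gamma.\beta,\qquad
\mathit{succ}(g)=\lambda\beta\gamma.\gamma(g\beta\gamma),\qquad
h^+=\lambda\beta.h\,\mathit{succ}(\beta),\qquad
\rho=\lambda\alpha.\alpha\,\zeta_0\,\alpha^+.
\]
We have $\zeta_0:\mathit{Nat}(0)$, and $g:\mathit{Nat}(y)$ gives $\mathit{succ}(g):\mathit{Nat}(\fs sy)$. If $\alpha:H(\fs p(b))$, the two rules for $\fs p$ give $\alpha\zeta_0:H(b)\Ra F$ and $\alpha^+:H(b)$. So $\vdash\rho:R$.

Suppose now that $\T_1$ has an admissible model. Then $\dd F$ is included in the interpretation of every atom, and
\begin{equation}\label{incl}
\rho\in\dd R,\qquad \dd R\subseteq\dd{H(a_0)\Ra F},\qquad \dd R\subseteq\dd{0\in a_k\Ra F}\quad\text{for all }k.
\end{equation}
Fix $o\in\dd F$, and put
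\[K=\lambda\alpha\beta.\alpha,\qquad d=\lambda\alpha.\alpha\,o,\qquad e_0=\lambda\kappa.\kp o{\kappa\rho}.\]
The next lemma is our instance of the $\omega$-rule. It uses $g$ twice, first to add dummy arguments to $e_0$ and then to remove them.

\begin{lemma}\label{omega}
Let $y$ be an element of the domain, $g\in\dd{\mathit{Nat}(y)}$ and $h\in\dd{y\in a_0}$. Then
\[g\,(g\,e_0K)\,d\,(\lambda\alpha.\alpha h)\in\SN.\]
\end{lemma}

\begin{proof}
Let $e=g\,e_0K$. For $k\ge0$, let $C_k=R\Ra F\Ra\dots\Ra F\Ra F$, with $k$ premises $F$.

\emph{Step 1: for all $k\ge0$, $j\ge1$ and $u_1,\dots,u_j\in\dd{C_k}$, we have $eu_1\dots u_j\in\SN$.}
From $\fs{imp}$, $\fs{ref}$ and $\fs{bot}$ we build a closed term $c$ such that $w\in c\equiv C_k$ for all $w$. Let $z_0=\fs{rep}(c)$ and $z_{j+1}=\fs{imp}(c,z_j)$. The proposition $w\in z_j$ is congruent to $w\in\fs{rep}(c)$ preceded by $j$ premises $C_k$. Hence $\fs sw\in z_j\equiv C_k\Ra w\in z_j$, and $K$ has type $\forall v.(v\in z_j\Ra\fs sv\in z_j)$. For $j\ge1$ we have $e_0\in\dd{0\in z_j}$, because $o\in\dd{0\in z_{j-1}}$ and $u\rho\in\SN$ for $u\in\dd{C_k}$. So $e\in\dd{y\in z_j}$, and the claim follows.

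\emph{Step 2: $e$ satisfies the hypothesis of Lemma~\ref{wrap} for some $m\ge1$.}
By Step~1, $e$ has a normal form. Applying $e$ to sufficiently many fresh variables, we get
\[e\alpha_1\dots\alpha_m\to^*\chi t_1\dots t_k\]
with $m,k\ge1$ and $\chi$ a variable. Suppose that $\chi$ is one of the $\alpha_i$. Let
\[\omega=\lambda\gamma_0\dots\gamma_k.\ \gamma_k\underbrace{\gamma_k\dots\gamma_k}_{k+1}.\]
This term has type $C_k$, because $F$ has the instance $0\in\fs{imp}(\fs{bot},\fs{bot})\equiv F\Ra F$. By Step~1, $e$ applied to $m+1$ copies of $\omega$ is in $\SN$. But it reduces to a term $\omega t_1'\dots t_k'\omega$, and then to $\omega$ applied to $k+1$ copies of itself. The latter reduces to itself in $k+1$ steps, a contradiction.

\emph{Step 3.} Let $e'=\lambda\alpha_1\dots\alpha_m.\kp o{e\alpha_1\dots\alpha_m}$. By Step~1 and (HE), $e'$ sends any $m$ elements of $\dd{R\Ra F}$ into $\dd F$. Put
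\[
c_i=\fs{imp}(\fs{imp}(a_i,\fs{bot}),\fs{bot}),\qquad
z=\fs{imp}(c_0,\fs{imp}(c_1,\dots\fs{imp}(c_{m-1},\fs{bot})\dots)).
\]
Then $w\in c_i\equiv(w\in a_i\Ra F)\Ra F$, and
\begin{align*}
w\in z&\equiv w\in c_0\Ra\dots\Ra w\in c_{m-1}\Ra F,\\
\fs sw\in z&\equiv w\in c_1\Ra\dots\Ra w\in c_m\Ra F.
\end{align*}
By \eqref{incl}, $\dd{0\in c_i}\subseteq\dd{R\Ra F}$ for all $i$. So $e'\in\dd{0\in z}$.

For every element $w$ of the domain, we have $o\in\dd{w\in c_0}$ and $\dd F\subseteq\dd{w\in\fs{imp}(c_m,\fs{bot})}=\dd{w\in c_m\Ra F}$. Hence $d\in\dd{w\in z\Ra\fs sw\in z}$.

It follows that $g\,e'd\in\dd{y\in z}$. Since $\lambda\alpha.\alpha h\in\dd{y\in c_0}$, the term $g\,e'd\,(\lambda\alpha.\alpha h)$ is in $\SN$. We conclude by Lemma~\ref{wrap}.
\end{proof}

\begin{theorem}[Incompleteness for terminating systems]\label{seven}
The theory $\T_1$ is given by a finite, confluent and terminating system of rules that rewrite atoms. It is strongly normalizing in minimal deduction modulo \`a la Curry, and it has no admissible model.
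\end{theorem}

\begin{proof}
By Lemma~\ref{t1sn}, only the last assertion remains. In an admissible model, Lemma~\ref{omega} and (HE) show that
\[\theta_0=\lambda\gamma\eta.\kp o{\gamma\,(\gamma\,e_0K)\,d\,(\lambda\alpha.\alpha\eta)}\in\dd{H(a_0)}.\]
So $\rho\theta_0\in\SN$ by \eqref{incl}. Let $\theta_{k+1}=\theta_k^+$ and $\zeta_{k+1}=\mathit{succ}(\zeta_k)$. We have $\theta_k\zeta_0\to^*\theta_0\zeta_k$, as well as $\zeta_k\,u\,f\to^*f^k(u)$ and $d(Ku)\to^*u$. Therefore
\begin{align*}
\rho\theta_k\to\theta_k\zeta_0\theta_{k+1}&\to^*\theta_0\zeta_k\theta_{k+1}\\
&\to^*\kp o{d^k(K^k(e_0))\,(\lambda\alpha.\alpha\theta_{k+1})}\\
&\to^*\kp o{e_0\,(\lambda\alpha.\alpha\theta_{k+1})}\to^*\kp o{\kp o{\rho\theta_{k+1}}}.
\end{align*}
This gives an infinite reduction from $\rho\theta_0$, a contradiction.
\end{proof}

\subsection{Full deduction modulo}\label{full}

We finally turn to the pre-models of Section~\ref{pre}. Disjunction makes the $\omega$-rule easier to realize. We now count downward, and redefine
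\begin{align*}
\mathit{Nat}(y)&=\forall z.\,\bigl(y\in z\Ra(\forall v.(\fs sv\in z\Ra v\in z))\Ra 0\in z\bigr),\\
H(a)&=\forall y.\,(\mathit{Nat}(y)\Ra y\in a\Ra\bot).
\end{align*}

\begin{theorem}[Incompleteness of pre-models]\label{four}
The rules
\[
\begin{array}{rcl@{\qquad}rcl}
w\in\fs{bot}&\lra&\bot & 0\in\fs n(x)&\lra&H(\fs n(\fs sx))\\
w\in\fs{or}(a,b)&\lra&w\in a\vee w\in b & \fs sw\in\fs n(x)&\lra&w\in\fs n(\fs sx)
\end{array}
\]
are confluent and terminating. The theory they define is strongly normalizing in full deduction modulo, and it has no pre-model.
\end{theorem}

\begin{proof}
Confluence holds as in Lemma~\ref{t1sn}. Every $H(\fs n(c))$ is normal, so an atom $w\in a$ terminates by induction on $a$ and then on $w$. For strong normalization, build a structure as in Lemma~\ref{t1sn}, with $\fs{bot}$, $\fs{or}$ and an auxiliary symbol $\fs p$ such that $\dd{0\in\fs p(a)}=\dd{H(a)}$ and $\dd{\fs sw\in\fs p(a)}=\dd{w\in a}$. The two rules for $\fs n$ follow from these equations and $\fs n(x)=\fs p(\fs n(\fs sx))$, so Lemma~\ref{desc} applies.

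Suppose that there is a pre-model. Put $a_k=\fs n(\fs s^k0)$ and
\[
\begin{array}{l@{\qquad}l}
\zeta_0=\lambda z\beta\gamma.\beta, & \mathit{succ}(y,g)=\lambda z\beta\gamma.\,g\,z\,(\gamma\,y\,\beta)\,\gamma,\\[2pt]
h^+=\lambda y\beta.\,h\,(\fs sy)\,\mathit{succ}(y,\beta), & \rho(h)=h\,0\,\zeta_0\,h^+.
\end{array}
\]
If $\alpha:H(a_k)$, then $\alpha\,0\,\zeta_0:H(a_{k+1})\Ra\bot$ and $\alpha^+:H(a_{k+1})$, so $\rho(\alpha):\bot$. By adequacy, $\rho(u)\in\SN$ for every $u$ in $U=\bigcup_k\dd{H(a_k)}$.

\emph{A search procedure.} Define
\[
C(e)=\fs{case}(e,\ \alpha.\lambda\psi.\rho(\alpha),\ \alpha.\lambda\psi.\psi\psi\alpha),\qquad
W=\lambda\varphi\varepsilon.\,C(\varepsilon)\,\varphi,\qquad G(e)=C(e)\,W.
\]
The term $W$ and the two branches are normal. We have $G(\fs{inl}\,u)\to^+\rho(u)$ and $G(\fs{inr}\,u)\to^+G(u)$.

Call $e$ \emph{good} if $e\in\SN$, and $u\in U$ whenever $e\to^*\fs{inr}^k(\fs{inl}\,u)$ for some $k$. We show that $G(e)\in\SN$ for good $e$, by induction on $\|e\|$. The one-step reducts of $G(e)$ are of three kinds.
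\begin{itemize}
\item $G(e')$ with $e\to e'$. Here $e'$ is good, and the induction hypothesis applies.
\item $(\lambda\psi.\rho(u))W$ with $e=\fs{inl}\,u$. Here $u\in U$, so this term is in $\SN$.
\item $(\lambda\psi.\psi\psi u)W$ with $e=\fs{inr}\,u$. Here $u$ is good, so $G(u)\in\SN$. Our term is obtained from $G(u)$ by three head expansions with arguments in $\SN$, so it is in $\SN$.
\end{itemize}

\emph{The $\omega$-rule.} For $m\ge1$, let $z_m=\fs{or}(a_0,\fs{or}(a_1,\dots\fs{or}(a_{m-1},\fs{bot})\dots))$. With $\vee$ associating to the right,
\begin{align*}
w\in z_m&\equiv w\in a_0\vee w\in a_1\vee\dots\vee w\in a_{m-1}\vee\bot,\\
\fs sw\in z_m&\equiv w\in a_1\vee\dots\vee w\in a_m\vee\bot.
\end{align*}
Since $\dd{w\in a_m\vee\bot}\subseteq\SN=\dd\bot$ and $\vee$ is monotone, the term $S=\lambda v\alpha.\fs{inr}\,\alpha$ belongs to $\dd{\forall v.(\fs sv\in z_m\Ra v\in z_m)}$.

Let $y$ be an element of the domain, $g\in\dd{\mathit{Nat}(y)}$ and $h\in\dd{y\in a_0}$. In the clause for $\forall$, the first-order argument is independent of the element of the domain. So the single term $g\,0\,(\fs{inl}\,h)\,S$ belongs to $\dd{0\in z_m}$ for all $m\ge1$. As $\dd{0\in a_k}=\dd{H(a_{k+1})}\subseteq U$, this term is good. Hence
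\[\theta_0=\lambda y\gamma\eta.\,G(\gamma\,0\,(\fs{inl}\,\eta)\,S)\in\dd{H(a_0)},\]
and so $\rho(\theta_0)\in\SN$.

\emph{The contradiction.} Let $\theta_{k+1}=\theta_k^+$ and $\zeta_{k+1}=\mathit{succ}(\fs s^k0,\zeta_k)$. We have $\zeta_k\,0\,u\,S\to^*\fs{inr}^k u$. Therefore
\[
\rho(\theta_k)\to^*\theta_0\,(\fs s^k0)\,\zeta_k\,\theta_{k+1}\to^*G(\fs{inr}^k(\fs{inl}\,\theta_{k+1}))\to^+\rho(\theta_{k+1})
\]
for all $k$, and $\rho(\theta_0)\notin\SN$.
\end{proof}

Every super-consistent theory has a pre-model \cite[proof of Theorem~3]{TVA}. So super-consistency is not necessary for strong normalization, even for finite, confluent and terminating systems.

\section*{Perspectives}

Our negative results concern truth values that are sets of ordinary proof-terms, with the usual interpretation of implication. They do not exclude complete criteria based on other algebras. They show that such a criterion cannot be obtained by adjusting the closure conditions of candidates while keeping head expansion.

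Two cases are left open. We have not treated minimal deduction modulo \`a la Church, which has neither the implicit instantiations used for $\T_1$ nor the disjunction used in Theorem~\ref{four}. We also do not know whether the existence of a model remains $\Sigma^1_1$-complete for confluent and terminating systems.

\end{document}
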